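# Wasserstein Robust Kalman Filtering: the Sharp Radius for Convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Wasserstein distributionally robust Kalman filter, which at each step solves a minimax game over a ball of radius $\rho$ about the predicted joint law of state and measurement. We determine the largest radius for which convergence can be guaranteed in terms of the noise level and the nominal estimation error. Let $\sigma^2>0$ be the smallest eigenvalue of the joint noise covariance, and let $P$ be the steady-state covariance of the standard Kalman filter. If the model is detectable and $3\rho^2\|P\|\le\sigma^4$, then the robust covariance converges geometrically from every initial condition and the limiting filter is stable. The constant 3 cannot be lowered, even for models with two states. The proof combines a spectral solution of the static game with a contraction analysis. Finally, we show that for a large radius the recursion can converge to an unstable filter although the plant is stable.

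**Index Terms:** Robust Kalman filtering, Wasserstein distance, minimax problem, Riccati iteration, contraction analysis.

## I. Introduction

The Kalman filter [1] is optimal only for the model used to design it. Risk-sensitive and $H_\infty$ filters [2], [3] are the classical remedies for errors in that model.

A more recent approach solves a minimax game at every time step. Levy and Nikoukhah [4] let the adversary choose the law of the next state and measurement in a relative entropy ball. The result is a Riccati iteration with an inflated covariance. Bougerol's contraction method [5] was adapted to risk-sensitive filters in [6], and it gives convergence for divergence balls of small radius [7].

Shafieezadeh-Abadeh, Nguyen, Kuhn and Mohajerin Esfahani [8] replaced relative entropy by the Wasserstein distance. Their adversary also changes the measurement covariance and the cross covariance. Hence the gain is no longer the Bayesian gain at the center of the ball, and each update is obtained from a semidefinite program. The steady-state performance of this filter is assessed in [8] by simulation. To our knowledge, no convergence or stability theorem is available for it.

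Steady-state results do exist for other Wasserstein formulations. Building on [9], Jang, Hakobyan and Yang use separate balls for the prior state and the measurement noise [10], or for the process and measurement noises [11]. There the adversary cannot correlate the measurement noise with the state, so the recursions differ from that of [8]. Ambiguity sets for entire trajectories are studied in [12], [13].

This paper settles the convergence question for the filter of [8] with nondegenerate noise. Under detectability, the covariance iteration is bounded for every radius. It converges, and yields a stable filter, whenever
$$3\rho^2\|P\|\le\sigma^4. \tag{1}$$
This test does not involve the dimensions and requires only the standard Riccati equation. If 3 is replaced by any smaller number, there is a two-state model that passes the test but fails to converge from every nondiagonal initial covariance.

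Section II solves the static game, and Section III describes the filter. Section IV proves that the robust update is nonexpansive in a suitable sense. Section V establishes convergence, and Section VI contains the counterexamples. Section VII concludes.

*Notation:* $\|\cdot\|$ is the spectral norm, $|\cdot|$ is the Euclidean or Frobenius norm, and $\langle X,Z\rangle=\operatorname{tr}(X^\top Z)$. Inequalities between symmetric matrices refer to the semidefinite order. For $X>0$, we put $|Z|_X=|X^{-1/2}ZX^{-1/2}|$. We write $\operatorname{sym}(Z)=Z+Z^\top$ and partition $I_{n+p}=[\,E_x\;E_y\,]$, where $E_x$ has $n$ columns. If $Z$ has $n+p$ rows, then $Z_x=E_x^\top Z$ and $Z_y=E_y^\top Z$.

## II. Wasserstein robust static estimation

We wish to estimate $x\in\mathbb R^n$ from $y\in\mathbb R^p$. The nominal law of $z=[\,x^\top\;y^\top]^\top$ is $\mu=\mathcal N(m,\Sigma)$ with $\Sigma>0$. For $\rho>0$, let $\mathcal B$ be the set of laws within 2-Wasserstein distance $\rho$ of $\mu$. The game is
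$$\min_g\max_{\tilde\mu\in\mathcal B}\ \mathbb E_{\tilde\mu}|x-g(y)|^2. \tag{2}$$

For $\theta>0$ and $G\in\mathbb R^{n\times p}$, define
$$L=[\,I\;\;{-G}\,],\qquad \Gamma=\begin{bmatrix}G\\ I\end{bmatrix},\qquad U=E_x-\theta L^\top=\begin{bmatrix}(1-\theta)I\\ \theta G^\top\end{bmatrix}.$$
We call $(\theta,G)$ *admissible* if $\theta LL^\top<I$, and we then put $T=(I-\theta LL^\top)^{-1}$. In this case $\theta<1$. Since $LU=T^{-1}$ and $L\Gamma=0$, the matrix $[\,U\;\Gamma\,]$ is invertible.

We will solve (2) through the equations
$$\Sigma=UVU^\top+\Gamma Y\Gamma^\top, \tag{3}$$
$$\theta^2\operatorname{tr}(L^\top VL)=\rho^2. \tag{4}$$
Observe that (3) forces $V=TL\Sigma L^\top T$.

**Lemma 1.** *Let $(\theta,G)$ be admissible and let $V=TL\Sigma L^\top T$. If*
$$E_y^\top\Sigma L^\top=\theta G^\top VT^{-1}, \tag{5}$$
*then (3) holds for some $Y>0$. If (3) holds and $\Sigma\ge I$, then*
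$$V\ge I+GG^\top,\qquad V\ge(1-\theta)^{-2}I,\qquad Y\ge I. \tag{6}$$

*Proof.* The matrix $(\Sigma-UVU^\top)L^\top=\Sigma L^\top-UVT^{-1}$ is annihilated on the left by $L$ and, under (5), by $E_y^\top$. Hence it vanishes. The symmetric matrix $\Sigma-UVU^\top$ therefore has image in $\ker L=\operatorname{Im}\Gamma$, which gives (3). We have $Y>0$ because $[\,U\;\Gamma\,]$ is invertible.

If $\Sigma\ge I$, then $V\ge TLL^\top T$. The first two bounds follow because $T\ge(1-\theta)^{-1}I$ commutes with $LL^\top=I+GG^\top$.

For the last bound, take $u\in\mathbb R^p$ and let $w$ have blocks $w_x=-\frac{\theta}{1-\theta}Gu$ and $w_y=u$. Then $U^\top w=0$ and
$$u':=\Gamma^\top w=\Big(I-\tfrac{\theta}{1-\theta}G^\top G\Big)u.$$
By admissibility, $u\mapsto u'$ is invertible and $|u'|\le|u|$. Thus $u'^\top Yu'=w^\top\Sigma w\ge|u'|^2$ for every $u'$. ∎

**Theorem 1.** *Equations (3)–(4) have exactly one solution with $(\theta,G)$ admissible and $V,Y>0$. The estimator $g^0(y)=m_x+G(y-m_y)$ and the law*
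$$\mu^0=\mathcal N(m,\;E_xVE_x^\top+\Gamma Y\Gamma^\top)$$
*form a saddle point of (2). The law $\mu^0$ is the unique least favorable law, and its posterior covariance of $x$ given $y$ is $V$.*

*Proof.* We may take $m=0$. For $0<\theta<1$, let $J_\theta=\operatorname{diag}((1-\theta)I_n,-\theta I_p)$ and consider
$$J_\theta w=\lambda\Sigma w. \tag{7}$$
The eigenvectors with $\lambda>0$ span an $n$-dimensional subspace on which $J_\theta$ is positive definite. This subspace meets $\operatorname{Im}E_y$ only at zero, so it equals $\operatorname{Im}L^\top$ for a unique $G$. Since $LJ_\theta L^\top=I-\theta LL^\top$, the pair $(\theta,G)$ is admissible.

Because $J_\theta L^\top=U$, equation (7) gives $\Sigma L^\top=UM$ for some $M$. Multiplying by $L$ shows that $M=VT^{-1}$, where $V=TL\Sigma L^\top T$. Hence (5) and (3) hold.

The left side of (4) is continuous in $\theta$, because (7) never has a zero eigenvalue. Admissibility and (3) bound it by $\theta\operatorname{tr}V\le\theta(1-\theta)^{-2}\operatorname{tr}\Sigma$, so it tends to zero as $\theta\to0$. By (6), after rescaling $\Sigma$, it tends to infinity as $\theta\to1$. This proves existence.

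Now take any solution. Let $e\sim\mathcal N(0,V)$ and $\iota\sim\mathcal N(0,Y)$ be independent, and put
$$z=Ue+\Gamma\iota,\qquad z^0=E_xe+\Gamma\iota=z+\theta L^\top e.$$
Then $z\sim\mu$, $z^0\sim\mu^0$, $e=TLz=Lz^0$ and $\mathbb E|z^0-z|^2=\rho^2$. Thus $\mu^0\in\mathcal B$, and $g^0$ is its Bayesian estimator, with posterior covariance $V$.

The function $w\mapsto|Lw|^2-\theta^{-1}|w-z|^2$ is strictly concave, and its gradient vanishes at $z^0$. Therefore any $\tilde z$ with $\mathbb E|\tilde z-z|^2\le\rho^2$ satisfies
$$\mathbb E|L\tilde z|^2\le\operatorname{tr}V+\theta^{-1}\big(\mathbb E|\tilde z-z|^2-\rho^2\big)\le\operatorname{tr}V,$$
with equality throughout only if $\tilde z=z^0$ almost surely. This proves the saddle point property and the uniqueness of $\mu^0$. Finally, $\mu^0$ determines $G,V,Y$, and (4) determines $\theta$. ∎

We write $V=\mathcal W(\Sigma)$ for the posterior covariance in Theorem 1.

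**Remark 1.** The existence of a Gaussian saddle point and the form of the adversary's best response are due to [8]. That paper restricts $\mathcal B$ to Gaussian laws, which gives the same solution because $\mu^0$ is Gaussian. The additions here are the factorization (3) and its computation from (7), which resembles trace minimization for indefinite pencils [14]. By uniqueness, the left side of (4) is strictly increasing along the solutions of (7), so $\theta$ can be found by bisection.

## III. Wasserstein robust Kalman filter

As in [8], the nominal model is
$$x_t=Ax_{t-1}+Bv_t,\qquad y_t=Cx_t+Dv_t,$$
where $v_t$ is normalized white Gaussian noise independent of $x_0$. Put
$$\Phi=\begin{bmatrix}A\\ CA\end{bmatrix},\qquad N=\begin{bmatrix}B\\ CB+D\end{bmatrix}\begin{bmatrix}B\\ CB+D\end{bmatrix}^\top .$$
We assume throughout that $(A,C)$ is detectable and $N>0$. We denote by $\sigma^2$ the smallest eigenvalue of $N$. Every positive definite $N$ arises from some $B$ and $D$.

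At time $t$, the filter solves (2) with $m=\Phi\hat x_{t-1}$ and $\Sigma=\Phi V_{t-1}\Phi^\top+N$. By Theorem 1 it takes the following form.

> **Algorithm 1.** Wasserstein robust Kalman filter at time $t$
>
> *Input:* $y_t$, $\hat x_{t-1}$, $V_{t-1}$, $\rho$.
> 1. Set $\Sigma=\Phi V_{t-1}\Phi^\top+N$.
> 2. Bisect on $\theta\in(0,1)$ to solve (4), computing $G$ from (7) and setting $V=TL\Sigma L^\top T$.
> 3. Set $G_t=G$ and $V_t=V$.
> 4. Set $\hat x_t=A\hat x_{t-1}+G_t(y_t-CA\hat x_{t-1})$.

The covariance obeys
$$V_t=r(V_{t-1}),\qquad r(V):=\mathcal W(\Phi V\Phi^\top+N),\qquad V_0\ge0. \tag{8}$$
Under the nominal model, the estimation error evolves with transition matrix $L_t\Phi=(I-G_tC)A$ and noise covariance $L_tNL_t^\top$.

The case $\rho=0$ is the standard Kalman filter. Under our assumptions its Riccati map has a unique positive semidefinite fixed point $P$ [1]. If $\bar G$ is the corresponding gain and $\bar L=[\,I\;\;{-\bar G}\,]$, then
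$$P=\bar L\Phi P\Phi^\top\bar L^\top+\bar LN\bar L^\top\ge\sigma^2I. \tag{9}$$

## IV. The robust update as a nonexpansive map

The standard Kalman update is nonexpansive for the norms $|\cdot|_X$, and the addition of noise is contractive [5]. For the Wasserstein update we estimate the two operations together.

**Proposition 1.** *Let $s>0$ and $X=\Sigma-s^2I>0$. Suppose that $V=\mathcal W(\Sigma)$ satisfies $\rho^2\|V\|<s^4$. Then $\mathcal W$ is smooth near $\Sigma$, and its derivative $\dot V$ in any symmetric direction $\dot\Sigma$ satisfies*
$$|\dot V|_V\le|\dot\Sigma|_X. \tag{10}$$

*Proof.* Dividing covariances by $s^2$ and $\rho$ by $s$, we may assume $s=1$. Regard $\theta$ as the function of $(G,V)$ defined by (4). Then (3) is a smooth map $(G,V,Y)\mapsto\Sigma$ between open sets of equal dimension. We first prove (10) for every variation $(\dot G,\dot V,\dot Y)$, and then show that this map is locally invertible.

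*Step 1: normalization.* Define
$$R=\theta L^\top V^{1/2},\qquad Q=R^\top R,\qquad S=\theta V-Q=\theta V^{1/2}T^{-1}V^{1/2}>0,$$
and $\tau=\theta\|V\|$. Then $\operatorname{tr}Q=\rho^2$, $R_x=\theta V^{1/2}$ and $Q\ge\theta^2V$. Since $\rho^2\|V\|<1$, we obtain
$$\tau^2\le\rho^2\|V\|<1,\qquad |R_y|^2=\rho^2-\theta^2\operatorname{tr}V\le\rho^2(1-\tau^2). \tag{11}$$
By (6), $\theta(1-\theta)^{-2}\le\tau<1$, so $\theta<1/2$.

Let $W=[\,UV^{1/2}\;\;\Gamma Y^{1/2}\,]^{-1}$. Then $W\Sigma W^\top=I$, and hence $\|W\|\le1$. Its first block row is $W_x=V^{-1/2}TL=S^{-1}R^\top$. Thus
$$\Omega:=W_xW_x^\top=S^{-1}QS^{-1}\le I.$$
In particular,
$$0\le Q\le S^2,\qquad S+Q\le\tau I. \tag{12}$$

*Step 2: differentiation.* Put
$$\Xi=W\big(U\dot VU^\top+\Gamma\dot Y\Gamma^\top+\operatorname{sym}(\dot\Gamma Y\Gamma^\top)\big)W^\top,\qquad Z=-\dot UV^{1/2}.$$
The blocks in the first block column of $\Xi$ are
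$$M:=\Xi_{11}=V^{-1/2}\dot VV^{-1/2},\qquad \Xi_{21}=Y^{1/2}\dot G^\top TV^{-1/2}.$$
Let $H=Y^{-1/2}\Xi_{21}$, so that $|H|\le|\Xi_{21}|$ by (6). Let $u=\dot\theta/\theta$. Differentiating $U$, (3) and (4) gives, respectively,
$$Z=uR-E_yHS,\qquad W\dot\Sigma W^\top=\Xi-\operatorname{sym}(WZE_x^\top),\qquad 2\langle R,Z\rangle+\langle Q,M\rangle=0. \tag{13}$$

*Step 3: the effect of the noise.* For every symmetric $\Theta$, completing the square gives
$$|\dot\Sigma|_X^2\ge2\langle\dot\Sigma,\Theta\rangle-\operatorname{tr}(\Theta X\Theta X).$$
Take $\Theta=W^\top\Xi W$ and put $\zeta=W^\top\Xi E_x$. Since $WXW^\top=I-WW^\top$, equation (13) yields
$$|\dot\Sigma|_X^2\ge|\Xi|^2-4\langle Z,\zeta\rangle+\operatorname{tr}\big(W^\top\Xi(2I-WW^\top)\Xi W\big).$$
The inequality $(2-x)(1+x)\ge2$ on $[0,1]$ and block inversion give
$$2I-WW^\top\ge2(I+WW^\top)^{-1}\ge2E_x(I+\Omega)^{-1}E_x^\top.$$
Also $|\Xi|^2\ge|M|^2+2|H|^2$. Consequently,
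$$\tfrac12\big(|\dot\Sigma|_X^2-|M|^2\big)\ge q+\rho^{-2}\alpha\beta, \tag{14}$$
where
$$q=|H|^2+2\langle HS,\zeta_y\rangle+\operatorname{tr}\big(\zeta(I+\Omega)^{-1}\zeta^\top\big),\qquad \alpha=\langle R,\zeta\rangle,\qquad \beta=-2u\rho^2.$$
Since $4\alpha\beta\ge-(\beta-\alpha)^2$, it suffices to prove
$$(\beta-\alpha)^2\le4\rho^2q. \tag{15}$$

*Step 4: a lower bound for $q$.* Let $\ell=2\tau/(1+\tau)\in(0,1)$ and $k=\ell\tau$. Then $\tau^2\le k<1$ and $(2-\ell)\tau=\ell$. Averaging the two upper bounds for $Q$ in (12) and using $S^2\le\tau S$, we get
$$S(I+\Omega)S=S^2+Q\le(2-\ell)S^2+\ell(\tau I-S)\le kI.$$
Hence $S^2\le k(I+\Omega)^{-1}$. Moreover, $(I+\Omega)^{-1}\ge I/2$. With $\tilde H=H+\zeta_yS$ and $\nu=2/(1-k)$, it follows that
$$q\ge|\tilde H|^2+\tfrac12|\zeta_x|^2+\nu^{-1}|\zeta_y|^2. \tag{16}$$

*Step 5: proof of (15).* By (13), $\beta=\langle Q,M\rangle-2\langle R_y,HS\rangle$. The definition of $W$ gives
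$$M=(UV^{1/2})^\top\zeta=(1-\theta)V^{1/2}\zeta_x-R_y^\top\zeta_y.$$
Therefore
$$\beta-\alpha=\langle\Psi,\zeta_x\rangle-\langle R_yK,\zeta_y\rangle-2\langle R_yS,\tilde H\rangle,$$
where $\Psi=(1-\theta)V^{1/2}Q-R_x$ and $K=I+Q-2S^2$. By (16) and the Cauchy–Schwarz inequality, (15) follows from
$$2|\Psi|^2+\nu|R_yK|^2+4|R_yS|^2\le4\rho^2. \tag{17}$$

We first bound the terms containing $R_y$. By (12), $S^2\le I-K$, and the eigenvalues of $K$ lie in $[1-2\tau^2,1]$. For $c$ in this interval, $\nu(1+c)\ge4(1-\tau^2)/(1-k)\ge4$. Thus $\nu c^2+4(1-c)\le\nu$, and
$$\nu K^2+4S^2\le\nu K^2+4(I-K)\le\nu I.$$
The last two terms on the left of (17) therefore sum to at most $\nu|R_y|^2$.

To bound $\Psi$, let
$$\omega=\frac{(1-\theta)\operatorname{tr}(VQ)}{\rho^2\|V\|}.$$
We have $\tau^2\le\operatorname{tr}(VQ)\le\rho^2\|V\|<1$ and $\theta<1/2$, so $\tau^2/2\le\omega\le1$. Using $Q^2\le\rho^2Q$, we find
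$$|\Psi|^2=(1-\theta)^2\operatorname{tr}(VQ^2)-2\theta(1-\theta)\operatorname{tr}(VQ)+|R_x|^2\le(1-2\tau)\omega\rho^2+|R_x|^2.$$

Now $|R_x|^2+|R_y|^2=\rho^2$ and $\nu-2=4\tau^2/[(1-\tau)(1+2\tau)]$. By (11), the left side of (17) is at most $\rho^2(2+\Delta)$, where
$$\Delta=2(1-2\tau)\omega+\frac{4\tau^2(1+\tau)}{1+2\tau}.$$
If $\tau\le1/2$, then $\Delta\le2-4\tau+4\tau^2\le2$. If $\tau\ge1/2$, then $\Delta\le(1-2\tau)\tau^2+3\tau^2=2\tau^2(2-\tau)\le2$. This proves (17), and hence (10).

*Step 6: smoothness.* Suppose that $\dot\Sigma=0$. Then $M=0$ by (10), and (13) gives $\langle R,Z\rangle=0$. Thus $Z$ is the orthogonal projection of $-E_yHS$ onto the orthogonal complement of $R$, and $|Z|\le\tau|H|$. Equation (13) also gives $\Xi_{21}=W_yZ$, so
$$|H|\le|\Xi_{21}|\le|Z|\le\tau|H|.$$
Hence $H$, $Z$ and $\Xi$ vanish, and so do $\dot G$, $\dot V$ and $\dot Y$. The inverse function theorem and the uniqueness in Theorem 1 show that $\mathcal W$ is smooth near $\Sigma$. ∎

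## V. Convergence analysis

Proposition 1 requires a bound on the robust covariance. We obtain one by comparison with the standard Kalman filter. Define
$$\eta=\frac{\rho\sqrt{\|P\|}}{\sigma^2},\qquad s_*=\eta+\sqrt{1+\eta^2}.$$
Condition (1) reads $\eta\le1/\sqrt3$.

**Proposition 2.** *For every $\rho>0$ there is $s_0\in(1,s_*)$ such that $r$ maps*
$$\mathcal K=\{V:\ 0<V\le s_0^2P\}$$
*into itself. Every sequence generated by (8) enters $\mathcal K$ in finitely many steps.*

*Proof.* Suppose that $0\le V\le s^2P$ with $s\ge1$. Take $u$ with $u^\top Pu=1$ and put $w=u^\top\bar LN\bar L^\top u$. By (9),
$$1\ge w\ge\sigma^2|\bar L^\top u|^2\ge\sigma^2|u|^2\ge\sigma^2/\|P\|.$$
Hence $\rho|\bar L^\top u|\le\rho\sqrt w/\sigma\le\eta w$.

Let $z,z^0$ be as in the proof of Theorem 1, with $\Sigma=\Phi V\Phi^\top+N$. The posterior variance $u^\top r(V)u$ is at most $\mathbb E(u^\top\bar Lz^0)^2$. Minkowski's inequality and (9) give
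$$\sqrt{u^\top r(V)u}\le\sqrt{u^\top\bar L\Sigma\bar L^\top u}+\rho|\bar L^\top u|\le\varphi(s,w),$$
where $\varphi(s,w)=\sqrt{s^2(1-w)+w}+\eta w$.

Since $s_*^2-1=2\eta s_*$, we have
$$\varphi(s_*,w)=\sqrt{s_*^2-2\eta s_*w}+\eta w<s_*$$
for all $w\in[\sigma^2/\|P\|,1]$. By compactness, there are $s_0\in(1,s_*)$ and $\varepsilon>0$ with $\varphi(s_0,w)\le s_0-\varepsilon$ on this interval. As $\partial_s\varphi\le1$, we have $\varphi(s,w)\le s-\varepsilon$ for every $s\ge s_0$.

Thus $V\le s^2P$ implies $0<r(V)\le(s-\varepsilon)^2P$ whenever $s\ge s_0$. Both claims follow. ∎

The next lemma deals with stability, which does not follow from convergence alone (see Proposition 3).

**Lemma 2.** *Let $V=r(V)$ satisfy $\rho^2\|V\|<\sigma^4$, and let $G$ be the corresponding gain. Then $F=(I-GC)A$ satisfies $FVF^\top<V$. In particular, $F$ is Schur stable.*

*Proof.* Rescale so that $\sigma=1$. Put $v=\|V\|$ and $\gamma=\theta\|V^{1/2}G\|$. By (4), $\gamma\le\rho$, so $\gamma^2v<1$. By (6), $v\ge1$ and $\|G\|^2\le v$. Hence $\gamma<1$ and $\gamma\le\theta v$.

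For a unit vector $u$, let $a=|V^{1/2}u|$ and $b=|G^\top u|$. The identity $FVF^\top+LNL^\top=T^{-1}VT^{-1}$ and the Cauchy–Schwarz inequality give
$$u^\top FVF^\top u+1+b^2\le\big((1-\theta)a+\gamma b\big)^2\le\Big(\frac{(1-\theta)^2a^2}{a^2+1}+\gamma^2\Big)(a^2+1+b^2).$$
The first factor on the right is at most
$$\frac{(1-\theta)v}{v+1}+\gamma^2\le\frac{v-\gamma+\gamma^2+\gamma^2v}{v+1}<1.$$
Therefore $u^\top FVF^\top u<a^2=u^\top Vu$. ∎

Let $\delta$ be the Riemannian distance induced by the norms $|\cdot|_V$ on the positive definite cone. We use two standard facts [15]. The cone is complete for $\delta$. The minimizing geodesic $V(t)$, $0\le t\le1$, between two points satisfies $V(t)\le(1-t)V(0)+tV(1)$. Hence $\mathcal K$ is complete and geodesically convex.

**Theorem 2.** *Let $(A,C)$ be detectable, $N>0$ and $3\rho^2\|P\|\le\sigma^4$. Then $r$ has a unique fixed point $V_\infty$, and $V_\infty<3P$. For every $V_0\ge0$, the sequences $V_t$ and $G_t$ converge geometrically to $V_\infty$ and its gain $G_\infty$. The matrix $(I-G_\infty C)A$ is Schur stable.*

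*Proof.* Since $\eta\le1/\sqrt3$, we have $s_0<s_*\le\sqrt3$. We can therefore choose $s\in(0,\sigma)$ such that
$$\rho^2\|V\|\le\rho^2s_0^2\|P\|<s^4\qquad\text{for all }V\in\mathcal K.$$
Choose also $a>0$ such that $\Phi V\Phi^\top\le aI$ on $\mathcal K$.

For $V\in\mathcal K$, put $X=\Phi V\Phi^\top+N-s^2I>0$. Then
$$\Phi V\Phi^\top\le\chi X,\qquad \chi:=\frac{a}{a+\sigma^2-s^2}<1.$$
Since $r(V)\in\mathcal K$, Proposition 1 applies and gives
$$|Dr(V)\dot V|_{r(V)}\le|\Phi\dot V\Phi^\top|_X\le\|X^{-1/2}\Phi V^{1/2}\|^2\,|\dot V|_V\le\chi|\dot V|_V.$$
Integrating along geodesics, we obtain $\delta(r(V),r(V'))\le\chi\,\delta(V,V')$ on $\mathcal K$.

The Banach fixed point theorem gives a unique fixed point in $\mathcal K$ and geometric convergence to it. Proposition 2 extends both conclusions to all $V_0\ge0$. By Step 6 of Proposition 1, $G_t$ is a smooth function of $V_{t-1}$ near $V_\infty$, so the gains converge geometrically too. Lemma 2 gives stability. ∎

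## VI. Counterexamples

We first show that the threshold in Theorem 2 is sharp. The example has a slow unobserved state and an unstable observed state. The standard Kalman filter damps the covariance between them, whereas the robust filter amplifies it near zero.

**Theorem 3.** *For every $\eta>1/\sqrt3$ there are a detectable model with $n=2$, $p=1$, $N=I$, and a radius with $\rho\sqrt{\|P\|}=\eta$, such that (8) fails to converge for every nondiagonal $V_0\ge0$.*

*Proof.* Let $\tau_0$ be the positive root of $\tau^2=\eta^2(1+2\tau)$. Since $\eta^2>1/3$, we have $\tau_0>1$. Choose $b$ and $Y_0$ with
$$1<b<\tau_0,\qquad b^2<Y_0<b+\tau_0(b-1). \tag{18}$$
Put $p_0=Y_0/(Y_0-b^2)$ and $h=\sqrt{(Y_0-1)/p_0}$. Then $p_0$ is the unique nonnegative solution of
$$\xi=1+\frac{b^2\xi}{1+h^2\xi}. \tag{19}$$
For small $\rho$, take
$$a=\sqrt{1-\rho^2/\eta^2},\qquad A=\operatorname{diag}(-a,b),\qquad C=[\,0\;\;h/b\,],\qquad N=I.$$
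This model is detectable and $P=\operatorname{diag}(\eta^2/\rho^2,p_0)$. Hence $\rho\sqrt{\|P\|}=\eta$ for small $\rho$.

Consider one step $V=r(V^-)$ and write $\bar\theta=1-\theta$. The entries of (3) are
$$\begin{aligned}
\bar\theta^2V_{12}+YG_1G_2&=-abV^-_{12}, &\qquad \theta\bar\theta(VG)_1+YG_1&=-ahV^-_{12},
\end{aligned} \tag{20}$$
$$\bar\theta^2V_{11}+YG_1^2=1+a^2V^-_{11}, \tag{21}$$
$$\begin{aligned}
\bar\theta^2V_{22}+YG_2^2&=1+b^2V^-_{22},\\
\theta\bar\theta(VG)_2+YG_2&=bhV^-_{22},\\
\theta^2G^\top VG+Y&=1+h^2V^-_{22}.
\end{aligned} \tag{22}$$

Whatever $V^-$ is, the variance of $x_2-(b/h)y$ at the center of the ball is $1+b^2/h^2$. Minkowski's inequality, used as in Proposition 2, gives
$$V_{22}\le(1+\rho)^2(1+b^2/h^2). \tag{23}$$
By (4), $\theta^2G^\top VG\le\rho^2$ and $\theta|(VG)_2|\le\rho\sqrt{V_{22}}$. The last two equations of (22) then imply
$$|bY-hYG_2-b|\le c\rho\qquad(\rho\le1),$$
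where $c$ depends only on $b$ and $h$.

Eliminating $G_1$ from (20) gives
$$\big[\bar\theta^2(Y+\theta\bar\theta V_{11})-\theta\bar\theta YG_2^2\big]V_{12}=-a\big[b(Y+\theta\bar\theta V_{11})-hYG_2\big]V^-_{12}.$$
The bracket on the left is positive, since admissibility gives $\theta G_2^2<\bar\theta$. It is also at most $Y+\theta\bar\theta V_{11}$. For small $\rho$ we conclude that
$$V_{12}=-\lambda V^-_{12},\qquad \lambda\ge a\,\frac{b(1+\theta\bar\theta V_{11})-c\rho}{Y+\theta\bar\theta V_{11}}>0. \tag{24}$$
Thus, from a nondiagonal initial condition, the off-diagonal entry never vanishes and alternates in sign.

Suppose that such a sequence converges. Its limit $V$ must be diagonal. The parameters $(\theta_t,G_t,Y_t)$ are bounded by (6) and (22). Each of their cluster points satisfies (4) and (20)–(23) with $V^-=V$ and $Y\ge1$. We now examine all diagonal solutions of these relations as $\rho\to0$. The estimates below are uniform over them.

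Equation (20) gives $G_1=0$. By (22) and (23), $V_{22}$, $Y$ and $G_2$ are bounded. With $\tau=\theta V_{11}$, equations (21) and (4) become
$$\rho^2V_{11}=\eta^2\big(1+(2-\theta)\tau\big),\qquad \rho^2=\theta^2\big(V_{11}+O(1)\big).$$
The first shows that $V_{11}\to\infty$. The second then gives $\theta\to0$ and $\rho^2V_{11}=\tau^2(1+o(1))$. Hence $\tau\to\tau_0$.

In the limit, (22) reduces to (19), so $V_{22}\to p_0$ and $Y\to Y_0$. The lower bound in (24) therefore tends to
$$\frac{b(1+\tau_0)}{Y_0+\tau_0},$$
which exceeds 1 by (18). Fix $\rho$ so small that this lower bound exceeds a constant greater than 1 at all such solutions. Then $\liminf_t\lambda_t>1$ along our sequence. This is impossible for a nonzero off-diagonal entry that tends to zero. ∎

Theorems 2 and 3 give the exact threshold.

**Corollary 1.** *Let $c>0$. The condition $\rho\sqrt{\|P\|}\le c\,\sigma^2$ guarantees convergence of (8), for all detectable models with $N>0$ and all $V_0\ge0$, if and only if $c\le1/\sqrt3$.*

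Beyond the threshold, convergence of the covariance does not even guarantee a bounded estimation error.

**Proposition 3.** *There are a model with $A^2=0$ and $N>0$, a radius, and a nonempty open set of initial covariances for which $V_t$ and $G_t$ converge, while the mean square error under the nominal model grows exponentially.*

*Proof.* Let $\theta_*=1/4$ and $G_*=[\,1\;\;1\,]^\top$, with associated matrices $L_*,U_*,\Gamma_*,T_*$. Then
$$K:=L_*L_*^\top=\begin{bmatrix}2&1\\1&2\end{bmatrix},\qquad T_*=\tfrac43K.$$
For $\varepsilon>0$, take $\rho=4$ and
$$A=\begin{bmatrix}0&0\\6&0\end{bmatrix},\qquad C=[\,0\;\;\tfrac13\,],\qquad N=U_*\operatorname{diag}(1,63)U_*^\top+\varepsilon^{-1}\Gamma_*\Gamma_*^\top.$$
The next iterate depends on $V_{t-1}$ only through $s=(V_{t-1})_{11}$, because
$$\Sigma=U_*\Lambda_sU_*^\top+\varepsilon^{-1}\Gamma_*\Gamma_*^\top,\qquad \Lambda_s=\operatorname{diag}(1,63+64s).$$
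By Theorem 1, $\Lambda_1=\operatorname{diag}(1,127)$ is a fixed point with gain $G_*$. We show that it is attracting for small $\varepsilon$.

Write $G=G_*+\varepsilon\gamma$, so that $L\Gamma_*=-\varepsilon\gamma$. Then
$$V=T\big(LU_*\Lambda_sU_*^\top L^\top+\varepsilon\gamma\gamma^\top\big)T,$$
and (5) reads
$$\gamma^\top=E_y^\top U_*\Lambda_sU_*^\top L^\top-\theta G^\top VT^{-1}.$$
This equation and (4) are smooth in $(\gamma,\theta,s,\varepsilon)$, including at $\varepsilon=0$. At $\varepsilon=0$ the equation gives $\gamma$ explicitly in terms of $(\theta,s)$, and
$$V=(I-\theta K)^{-1}T_*^{-1}\Lambda_sT_*^{-1}(I-\theta K)^{-1},\qquad \theta^2\operatorname{tr}(KV)=16.$$

At $(\theta,s)=(1/4,1)$, the derivative of $\theta^2\operatorname{tr}(KV)$ in $s$ is 8. Its derivative in $\theta$ is at least $2\theta\operatorname{tr}(KV)=128$. Thus the implicit function theorem applies to the system in $(\gamma,\theta)$, and $|d\theta/ds|\le1/16$ at $\varepsilon=0$. At the same point,
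$$\partial_sV_{11}=0,\qquad \partial_\theta V_{11}=2(T_*K)_{11}=\tfrac{40}3.$$
The derivative of $s\mapsto V_{11}$ at $s=1$ therefore has modulus at most $5/6$ for $\varepsilon=0$, and less than 1 for small $\varepsilon>0$. Hence $V_t\to\Lambda_1$ and $G_t\to G_*$ whenever $(V_0)_{11}$ is close to 1.

Finally, the first row of $(I-G_tC)A$ is $[\,-2(G_t)_1\;\;0\,]$. Under the nominal model, the mean square error $\pi_t$ of the first coordinate obeys
$$\pi_t=4(G_t)_1^2\,\pi_{t-1}+(L_tNL_t^\top)_{11}.$$
The last term is at least $\sigma^2$ and $4(G_t)_1^2\to4$, so $\pi_t$ grows exponentially. ∎

## VII. Conclusions

We have reduced the Wasserstein robust update to a symmetric eigenvalue problem and a scalar equation. The resulting factorization shows that the filter converges geometrically to a stable steady state whenever $3\rho^2\|P\|\le\sigma^4$, and no smaller constant works for all models. A particular model may still converge for a larger radius, but the stability of its limit must then be checked separately. Models with singular joint noise covariance are not covered by these results.
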